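\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Dim}{\mathrm{Dim}_{\mathbb{H}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical valleys of the parabolic Anderson equation]{Multifractality of the Critical Valleys of the Parabolic Anderson Equation}
\author{Claude}
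\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the $(1+1)$-dimensional parabolic Anderson equation with initial data bounded away from $0$ and $\infty$. Ghosal and Yi showed that, after the stretch $t\mapsto e^{t/\beta}$, the macroscopic Hausdorff dimension of the valleys $\{u(t,x)<e^{-\gamma t}\}$ jumps from $2$ to $1$ at $\gamma=1/24$. We determine the whole crossover: the valleys $\{u(t,x)\le e^{-t/24-\alpha t^{2/3}}\}$ have dimension $\max\{1,2-\beta\alpha^3/3\}$. The crossover conjecture of Ghosal and Yi is therefore false as stated, and true after a change of scale. We also treat general initial measures, dividing $u$ by its mean. The possible dimensions then fill exactly the interval between the value above and $\max\{1,2-\beta\alpha^3/6\}$, which is the value for a Dirac mass. The main tool is a log-concavity argument that transfers sharp lower tail asymptotics from narrow wedge to flat initial data.
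\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic Anderson equation
\begin{equation}\label{eq:SHE}
\begin{cases}
\partial_t u(t,x)=\frac12\partial_x^2u(t,x)+u(t,x)\dot W(t,x),\qquad t>0,\ x\in\R,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
driven by a space-time white noise $\dot W$. We call $u_0$ \emph{admissible} if it is a nonrandom, nonzero, nonnegative Borel measure such that
\begin{equation}\label{eq:adm}
\int_\R e^{-|y|^q}\,u_0(dy)<\infty\qquad\text{for some }q\in[1,2).
\end{equation}
We call it \emph{bounded positive} if it has a density bounded away from $0$ and $\infty$. For admissible data the solution exists for all time and is strictly positive (see \cite{AJRS}). Its logarithm is the Cole--Hopf solution of the KPZ equation, and its mean is $p_t*u_0$, where $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$.

Khoshnevisan, Kim and Xiao \cite{KKX17,KKX18} proved that the tall peaks of $u$ are multifractal. They measured the peaks by the macroscopic Hausdorff dimension $\Dim$ of Barlow and Taylor \cite{BT92}, and in space-time they first applied the stretch
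\[
\cS_\beta(t,x):=(e^{t/\beta},x),\qquad\beta>0.
\]
Ghosal and Yi \cite{GY} studied the valleys $\cV(\gamma):=\{(t,x)\in(e,\infty)\times\R:u(t,x)<e^{-\gamma t}\}$. Their main theorem states that, for bounded positive data, $\Dim[\cS_\beta(\cV(\gamma))]$ is almost surely $2$ if $\gamma<\frac1{24}$ and $1$ if $\gamma>\frac1{24}$. They left the case $\gamma=\frac1{24}$ open and conjectured \cite[Conjecture~1.3]{GY} that, for some $C=C(\beta,u_0)>0$ and all $\alpha\in[0,C^{-1/3}]$,
\begin{equation}\label{eq:conj}
\Dim\Big[\cS_\beta\Big(\big\{(t,x):t>e,\ u(t,t^{2/3}x)\le e^{-\frac t{24}-\alpha(t\log\log t)^{1/3}}\big\}\Big)\Big]=2-C\alpha^3\quad\text{a.s.}
\end{equation}
They also expected their theorem to extend to a wide class of data, including the Dirac mass \cite[Remark~1.2]{GY}.

We answer these questions. Let $\bar u(t,x):=u(t,x)/\E u(t,x)$. For a \emph{depth function} $a:(e,\infty)\to\R$ and an exponent $\kappa\ge0$, set
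\[
\cV_\kappa[a]:=\big\{(t,x)\in(e,\infty)\times\R:\ \bar u(t,t^\kappa x)\le e^{-\frac t{24}-a(t)}\big\}.
\]
We write $a^+=\max\{a,0\}$.

\begin{theorem}\label{thm:main}
Let $u_0$ be admissible, $\beta>0$ and $\kappa\ge0$. Suppose that $a^+(t)/t^{2/3}\to\alpha\in[0,\infty]$ as $t\to\infty$. Then almost surely
\begin{equation}\label{eq:main}
\max\Big\{1,\,2-\frac{\beta\alpha^3}{3}\Big\}\ \le\ \Dim\big[\cS_\beta(\cV_\kappa[a])\big]\ \le\ \max\Big\{1,\,2-\frac{\beta\alpha^3}{6}\Big\}.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] If $u_0$ is bounded positive, the first inequality is an equality.
\item[(b)] If $u_0$ has compact support, the second inequality is an equality.
\item[(c)] For each $D\in(0,1)$ there is an admissible $u_0$ for which the dimension is almost surely $\max\{1,\ 2-\beta\alpha^3/3,\ 1+D-\beta\alpha^3/6\}$. Hence every value allowed by \eqref{eq:main} occurs.
\end{itemize}
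\end{theorem}

For bounded positive data, $\log(u/\bar u)$ is bounded. Applying part (a) to $a\pm\mathrm{const}$, we may then replace $\bar u$ by $u$, and $\le$ by $<$, in the definition of the valleys. This gives the following corollary.

\begin{corollary}\label{cor}
Let $u_0$ be bounded positive and $\beta>0$.
\begin{itemize}
\item[(i)] $\Dim[\cS_\beta(\cV(\frac1{24}))]=2$ almost surely.
\item[(ii)] The left side of \eqref{eq:conj} is almost surely $2$ for every $\alpha\ge0$. Thus \eqref{eq:conj} is false.
\item[(iii)] If $\log\log t$ is replaced by $t$, then \eqref{eq:conj} holds for all $\alpha\in[0,C^{-1/3}]$, with $C=\beta/3$.
\end{itemize}
\end{corollary}

\begin{remark}
The bounds in \eqref{eq:main} agree for $\alpha\in\{0,\infty\}$. So the phase transition of \cite{GY}, with the critical point included, holds for $\bar u$ and every admissible $u_0$. Some normalization is needed here: for $u_0=\delta_0$, the mean of $u(t,x)$ is already below $e^{-t^3/2}$ when $|x|\ge t^2$. Condition \eqref{eq:adm} is slightly stronger than the condition for global existence, namely $\int e^{-\epsilon y^2}u_0(dy)<\infty$ for all $\epsilon>0$. We make no claim about the data in between.
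\end{remark}

Apart from \cite{GY}, the closest earlier results are one-dimensional. Das and Ghosal \cite{DG} studied the extremes of the narrow wedge solution in time. Bhattacharjee and Pu \cite{BP} computed macroscopic dimensions of level sets of the Airy processes. Pu \cite{Pu} found the asymptotics of the spatial minimum of $u$ at a fixed time. Bounds on the width and depth of a single valley are given in \cite{KKM}.

Theorem~\ref{thm:main} belongs to a family of results, one for each speed of stretching. For $z,a\ge0$ and $t>0$, define
\begin{equation}\label{eq:Psi}
\Psi(z):=\frac{(1+2\pi^2z)^{5/2}-1}{15\pi^6}-\frac{z}{3\pi^4}-\frac{z^2}{2\pi^2},\qquad I(t,a):=t^2\,\Psi(a/t).
\end{equation}
For $\zeta>0$, let $\cS_{\beta,\zeta}(t,x):=(e^{t^\zeta/\beta},x)$.

\begin{theorem}\label{thm:general}
Let $u_0$ be admissible, $\beta,\zeta>0$ and $\kappa\ge0$. Suppose that $\beta t^{-\zeta}I(t,a^+(t))\to\lambda\in[0,\infty]$ as $t\to\infty$. Then almost surely
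\[
\max\{1,2-2\lambda\}\le\Dim\big[\cS_{\beta,\zeta}(\cV_\kappa[a])\big]\le\max\{1,2-\lambda\}.
\]
Moreover:
\begin{itemize}
\item[(a)] If $u_0$ is bounded positive, the first inequality is an equality.
\item[(b)] If $u_0$ has compact support, the second inequality is an equality.
\item[(c)] For each $D\in(0,1)$ there is an admissible $u_0$, depending only on $D$ and $\zeta$, for which the dimension is almost surely $\max\{1,2-2\lambda,1+D-\lambda\}$.
\end{itemize}
\end{theorem}

Since $\Psi$ is increasing and $\Psi(z)\sim z^3/6$ as $z\to0$, Theorem~\ref{thm:main} is the case $\zeta=1$, with $\lambda=\beta\alpha^3/6$. The case $\zeta=2$ shows that the sets $\cV(\gamma)$ are themselves multifractal under a faster stretch. Indeed, for bounded positive data and $\gamma\ge\frac1{24}$,
\[
\Dim\big[\cS_{\beta,2}(\cV(\gamma))\big]=\max\big\{1,\ 2-2\beta\,\Psi(\gamma-\tfrac1{24})\big\}\quad\text{a.s.}
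\]

These formulas require the lower tail of $u$ with its exact constant, uniformly in time.

\begin{theorem}\label{thm:tail}
Let $u_0$ be bounded positive. As $a/t^{1/3}\to\infty$, uniformly in $t\ge1$ and $x\in\R$,
\[
-\log\P\big(u(t,x)\le e^{-\frac t{24}-a}\big)=(2+o(1))\,I(t,a).
\]
In particular, $t^{-2}\log\P(u(t,x)\le e^{-\gamma t})\to-2\Psi(\gamma-\frac1{24})$ for every $\gamma>\frac1{24}$.
\end{theorem}

The lower bound in \cite[Theorem~1.4]{GY} was $e^{-ct^{4+\epsilon}}$, and the exponent $2$ was predicted in \cite[Remark~1.5]{GY}. Upper bounds for general data, without sharp constants, are due to Corwin and Ghosal \cite{CGb}. For fixed $t$, Theorem~\ref{thm:tail} was proved by Pu \cite[Theorem~1.2]{Pu}. For $u_0=\delta_0$, the corresponding statement holds with $I$ in place of $2I$ by \cite{CGa,Tsai,CC,CCR}, and we use it as an input.

\subsection{Proof Ideas}
Under $\cS_\beta$, the box of side $e^n$ corresponds to times $t\approx\beta n$. If a point of the box lies in a valley with probability $e^{-cn}$, one expects the dimension $\max\{1,2-c\}$. By Theorem~\ref{thm:tail}, this happens at depths of order $t^{2/3}$. At the depth in \eqref{eq:conj}, the probability is only a power of $n$, which does not affect the dimension.

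The upper bound on the probability in Theorem~\ref{thm:tail} follows Pu \cite[Proposition~2.2]{Pu}: two flat solutions at time $t$ are glued into a narrow wedge solution at time $2t$. Pu's lower bound uses a shift of the noise at fixed time. We instead reverse the gluing. If the narrow wedge solution at time $2t$ is small, then the \emph{average} of two independent KPZ profiles at time $t$ is low everywhere. By a theorem of Wu \cite{Wu}, these profiles have log-concave laws; see \cite{BKM} for the Airy case. Moving both profiles towards their average therefore increases their joint density and makes each of them low. The price is a Jacobian, which is negligible on a suitable grid. Time reversal was used earlier to relate the large deviations of different initial data in the physics paper \cite{SM}.

To pass from tails to dimensions we follow the scheme of \cite{KKX17,KKX18,GY}: covering for the upper bound, and independent local proxies, an idea from \cite{CJK}, for the lower bound. General data need three further arguments. First, $\bar u(t,x)$ is an average of normalized narrow wedge solutions, and for a positive proportion of the points $x$ this average is barely more spread out than for flat data. We prove this by sliding parabolas, as in the Alexandrov--Bakelman--Pucci estimate (see \cite{Sav}). Second, distant points may depend on the same noise near time $0$. We therefore locate the valleys using only the noise after time $1$, and restore the rest by a conditional Markov inequality. Third, for the upper bound, a telescoping sum of medians limits the number of starting points that matter.

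\subsection*{Outline}
Section~\ref{sec:prelim} collects the known results that we use and constructs the proxies. Section~\ref{sec:dim} deduces Theorem~\ref{thm:general}, and hence Theorem~\ref{thm:main}, from two tail estimates. Section~\ref{sec:tail} proves these estimates and Theorem~\ref{thm:tail}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $u_0$ and on fixed parameters, but not on $t$, $x$ or $n$.

\subsection{Green's Function \& Tail Estimates}
Extend the noise to $\R^2$. Let $Z(t',y;t,x)$ be the solution at $(t,x)$ started from $\delta_y$ at time $t'<t$. Put
\[
G(t',y;t,x):=\frac{Z(t',y;t,x)}{p_{t-t'}(x-y)},\qquad G_t:=G(0,0;t,0),\qquad U(t,x):=\int Z(0,y;t,x)\,dy .
\]
Thus $U$ is the solution with $u_0\equiv1$. The following facts are standard; see \cite{AJRS}.

\begin{proposition}\label{prop:green}
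The field $G$ has a continuous, strictly positive version with these properties.
\begin{itemize}
\item[(i)] $u(t,x)=\int Z(0,y;t,x)u_0(dy)$, and $Z(t',y;t,x)=\int Z(t',y;t'',z)Z(t'',z;t,x)\,dz$ whenever $t'<t''<t$.
\item[(ii)] $G=1+\sum_{k\ge1}J_k$. Here $J_k(t',y;t,x)$ is the $k$-fold Wiener integral, over $t'<t_1<\dots<t_k<t$, of the joint density at these times of the Brownian bridge from $(t',y)$ to $(t,x)$.
\item[(iii)] The law of $G$ is invariant under translations, under reflections of space and of time, and under the shears $(t',y;t,x)\mapsto(t',y+vt';t,x+vt)$.
\item[(iv)] $\E G_t^2\le Ce^{Ct}$, and $G$ is locally H\"older continuous on $\{t'<t\}$ as a map into $L^2(\P)$.
\end{itemize}
\end{proposition}

By (i), $\bar u$ is an average of copies of $G_t$:
\begin{equation}\label{eq:mix}
\bar u(t,x)=\int G(0,y;t,x)\,\mu_{t,x}(dy),\qquad\mu_{t,x}(dy):=\frac{p_t(x-y)u_0(dy)}{(p_t*u_0)(x)}.
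\end{equation}
For a jointly measurable family of random variables $Y_z\ge0$, a probability measure $\mu$ and $r>0$, we have
\begin{equation}\label{eq:avg}
\P\Big(\int Y_z\,\mu(dz)\le r\Big)\le2\sup_z\P(Y_z\le2r).
\end{equation}
Indeed, the event on the left forces $\mu\{z:Y_z\le2r\}\ge\frac12$.

The function $\Psi$ and its first two derivatives vanish at $0$, and $\Psi'''(z)=(1+2\pi^2z)^{-1/2}$. Hence
\[
I(t,a)=\frac{a^3}{2\sqrt t}\int_0^1\frac{(1-w)^2\,dw}{\sqrt{t+2\pi^2aw}}.
\]
It follows that, for $r\ge1$,
\begin{equation}\label{eq:Iscale}
I(t,a)\le I(t,ra)\le r^3I(t,a),\qquad r^{-1}I(t,a)\le I(rt,a)\le r^{-1/2}I(t,a),
\end{equation}
and that
\begin{equation}\label{eq:Isize}
I(2t,2a)=4I(t,a),\qquad cs^{5/2}\le I(t,st^{1/3})\le s^3/6\quad(s,t\ge1).
\end{equation}
In particular, multiplying $t$ or $a$ by $1+o(1)$ multiplies $I$ by $1+o(1)$. We use this without further comment. The \emph{deep limit} is the limit $a/t^{1/3}\to\infty$, with errors uniform in $t\ge1$. In this limit $\log t=o(a)$.

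\begin{proposition}[Charlier, Claeys and Ruzza]\label{prop:nw}
In the deep limit,
\[
-\log\P\big(G_t\le e^{-\frac t{24}-a}\big)=(1+o(1))I(t,a).
\]
\end{proposition}

\begin{proof}
Let $Y=e^{t/24}Z(0,0;t,0)=e^{t/24}G_t/\sqrt{2\pi t}$. Theorem~2.1 of \cite{CCR}, with $T=t/2$, gives
\[
-\log\E\exp(-e^aY)=I(t,a)+O(s^{1/2})
\]
uniformly in $t\ge1$ and $s=a/t^{1/3}\ge1$. Now use \eqref{eq:Isize} and
\[
\E\exp(-e^{a+\sqrt a}\,Y)-\exp(-e^{\sqrt a})\le\P(Y\le e^{-a})\le e\,\E\exp(-e^aY).\qedhere
\]
\end{proof}

We need three more facts about the stationary process
\[
X_t(y):=t^{-1/3}\big(\log G(0,0;t,t^{2/3}y)+t/24\big).
\]

\begin{proposition}\label{prop:X}
There are universal constants $c,C>0$ such that, for all $t\ge1$ and $r,h>0$:
\begin{itemize}
\item[(i)] $\P(X_t(0)\ge r)\le Ce^{-cr^{3/2}}$.
\item[(ii)] $\P\big(\sup_{|y|\le h}|X_t(y)-X_t(0)|\ge r\big)\le Ce^{-cr^2/h}$.
\item[(iii)] The finite-dimensional distributions of $X_t$ are log-concave.
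\end{itemize}
\end{proposition}

Part (i) is from \cite{CGb}; see also \cite[Proposition~4.2]{GY}. Parts (ii) and (iii) follow by Brownian scaling from Theorem~2.8(ii) and Corollary~1.5 of \cite{Wu}, applied to $\log Z(0,0;t,\cdot)$, the top curve of the KPZ line ensemble. Recall that a law $\mu$ on $\R^d$ is log-concave if
\begin{equation}\label{eq:borell}
\mu\big((1-\eta)A+\eta B\big)\ge\mu(A)^{1-\eta}\mu(B)^\eta
\end{equation}
for all closed sets $A,B$ and $\eta\in(0,1)$. By Borell's theorem \cite{Bor}, this holds if and only if $\mu$ has a log-concave density on some affine subspace.

\subsection{Macroscopic Dimension \& Localization}

\begin{definition}[\cite{BT92}]
For a bounded set $E$, let $H_\rho(E)$ be the infimum of $\sum_i\mathrm{side}(Q_i)^\rho$ over finite covers of $E$ by half-open, axis-parallel squares of side at least $1$. Let $\mathbb V_n=[0,e^n)\times[-e^n,e^n)$. For $E\subset\R_+\times\R$, set
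\[
\nu_{n,\rho}(E):=e^{-n\rho}H_\rho\big(E\cap(\mathbb V_n\setminus\mathbb V_{n-1})\big),\qquad\Dim[E]:=\inf\Big\{\rho>0:\sum_{n\ge1}\nu_{n,\rho}(E)<\infty\Big\}.
\]
\end{definition}

The dimension is at most $2$, and a strip $[0,C]\times\R$ has dimension $1$. The dimension of a finite union is the largest dimension of its parts. If $\Dim[E]<\rho$, then $\nu_{n,\rho}(E)\to0$, so that $H_\rho(E\cap\mathbb V_n)\le2+\sum_{k\le n}e^{k\rho}\nu_{k,\rho}(E)=o(e^{n\rho})$. Therefore
\begin{equation}\label{eq:content}
\limsup_{n\to\infty}e^{-n\rho}H_\rho(E\cap\mathbb V_n)>0\quad\Longrightarrow\quad\Dim[E]\ge\rho .
\end{equation}

We turn to localization. Let $\cF$ be the $\sigma$-field generated by the noise after time $1$. For $t\ge3$, Proposition~\ref{prop:green} gives
\[
\tilde u(t,x):=\E[\bar u(t,x)\mid\cF]=\int G(1,z;t,x)\,\tilde\mu_{t,x}(dz),
\]
where
\begin{equation}\label{eq:mutilde}
\tilde\mu_{t,x}(dz):=\frac{p_{t-1}(x-z)(p_1*u_0)(z)}{(p_t*u_0)(x)}\,dz=\Big(\int p_{1-1/t}\Big(z-y-\frac{x-y}t\Big)\mu_{t,x}(dy)\Big)dz .
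\end{equation}
Let $m_t(x)$ be the mean of $\tilde\mu_{t,x}$. Fix $\eta\in(0,\frac12]$. Let $\cC_t$ be the closed set of points $x$ such that
\begin{equation}\label{eq:subg}
\int e^{\theta(z-m_t(x))}\tilde\mu_{t,x}(dz)\le e^{(1+\eta)(t-1)\theta^2/2}\qquad\text{for all }\theta\in\R .
\end{equation}
For $u_0\equiv1$ and for a Dirac mass, $\cC_t=\R$. In general, $\cC_t$ has positive density.

\begin{proposition}\label{prop:contact}
If $t\ge3$ and $R\ge Ct^{1/(2-q)}$, then $\mathrm{Leb}(\cC_t\cap[-R,R])\ge\eta R/3$.
\end{proposition}

\begin{proof}
Let $g=(t-1)\log(p_t*u_0)$. The function
\[
\psi(x):=g(x)+\frac{x^2}2=(t-1)\log\int e^{xz/(t-1)}p_{t-1}(z)(p_1*u_0)(z)\,dz
\]
is smooth and convex, and $\psi'=m_t$. For $\theta=h/(t-1)$, the left side of \eqref{eq:subg} equals
\[
\exp\Big(\frac{\psi(x+h)-\psi(x)-h\psi'(x)}{t-1}\Big).
\]
So $x\in\cC_t$ if and only if
\begin{equation}\label{eq:touch}
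g(x+h)\le g(x)+hg'(x)+\eta h^2/2\qquad\text{for all }h\in\R.
\end{equation}
In particular, $-1\le g''\le\eta$ on $\cC_t$.

By \eqref{eq:adm} and the inequality $|y|^q\le2|x|^q+2|x-y|^q$,
\[
\log(p_t*u_0)(x)\le C+\sup_y\Big(|y|^q-\frac{(x-y)^2}{2t}\Big)\le2|x|^q+Ct^{q/(2-q)}.
\]
Also $(p_t*u_0)(0)\ge ct^{-1/2}$. Young's inequality now gives $g(x)-g(0)\le\eta x^2/16+Ct^{2/(2-q)}$.

For $|v|\le R/4$, consider the function $g(x)-g(0)-\eta(x-v)^2/2$. At $x=0$ it is at least $-\eta R^2/32$. For $|x|>R$ it is at most $Ct^{2/(2-q)}-7\eta R^2/32$. By the assumption on $R$, it therefore attains its global maximum at some $x\in[-R,R]$. This point satisfies \eqref{eq:touch}, and $v=F(x)$, where $F(x):=x-g'(x)/\eta$. Thus $F$ maps $\cC_t\cap[-R,R]$ onto a set containing $[-R/4,R/4]$. Since $0\le F'\le1+1/\eta$ on $\cC_t$, we get
\[
R/2\le(1+1/\eta)\,\mathrm{Leb}(\cC_t\cap[-R,R]).\qedhere
\]
\end{proof}

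For $L\ge1$, let $\mathsf T(t,x)\subset[1,t]\times\R$ be the tube of points within horizontal distance $2L$ of the segment from $(1,m_t(x))$ to $(t,x)$. The \emph{local proxy} $Y(t,x)$ is the conditional expectation of $\tilde u(t,x)$ given the noise in $\mathsf T(t,x)$.

\begin{proposition}\label{prop:proxy}
Let $t\ge3$. If the points $x_i$ are at mutual distances at least $5tL$, the variables $Y(t,x_i)$ are independent. For every $x\in\cC_t$,
\[
\E|\tilde u(t,x)-Y(t,x)|\le Ce^{Ct-L^2/4t}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:mutilde}, $m_t(x)=x/t+(1-1/t)\int y\,\mu_{t,x}(dy)$. The integral is nondecreasing in $x$, because increasing $x$ tilts $\mu_{t,x}$ exponentially to the right. So the segments for $x<x'$ stay at least $(x'-x)/t$ apart. The tubes of the points $x_i$ are therefore disjoint, which gives independence.

Let $|z-m_t(x)|\le L$. Conditioning $G(1,z;t,x)$ on the noise in the tube restricts its $k$th chaos kernel to $\mathsf T(t,x)^k$. At fixed times $t_1,\dots,t_k$, the square of this kernel is proportional to the joint density of a Brownian bridge of diffusivity $\frac12$. To leave the tube, that bridge must deviate by $L$ from its mean, which has probability at most $2e^{-4L^2/t}$. Summing over $k$, the squared $L^2$ distance between $G(1,z;t,x)$ and its conditional expectation is at most $2e^{-4L^2/t}\,\E G_{t-1}^2$.

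For the remaining $z$, the $L^1$ distance is at most $2$. By \eqref{eq:subg}, these $z$ have $\tilde\mu_{t,x}$-mass at most $2e^{-L^2/4t}$. Integrating over $z$ finishes the proof.
\end{proof}

\section{Fractality of Valleys}\label{sec:dim}

We prove Theorem~\ref{thm:general} using the next two propositions, whose proofs are in Section~\ref{sec:tail}.

\begin{proposition}\label{prop:low}
In the deep limit, uniformly in $t\ge3$ and $x\in\cC_t$,
\[
\P\big(\tilde u(t,x)\le e^{-\frac t{24}-a}\big)\ge\exp\big(-(2+o(1))(1-\eta)^{-2}I(t-1,a)\big).
\]
If $u_0$ has compact support and also $t\to\infty$, this probability is at least $e^{-(1+o(1))I(t,a)}$, uniformly in $x\in\R$.
\end{proposition}

\begin{proposition}\label{prop:inf}
As $T\to\infty$ and $a/T^{1/3}\to\infty$,
\[
\P\Big(\inf G(0,y;t,x)\le e^{-\frac T{24}-a}\Big)\le e^{-(1-o(1))I(T,a)},\qquad
\P\Big(\inf U(t,x)\le e^{-\frac T{24}-a}\Big)\le e^{-(2-o(1))I(T,a)},
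\]
where the infima are over $|x|,|y|\le2$ and $t\in[T,T+1]$.
\end{proposition}

Write $\tau(t)=e^{t^\zeta/\beta}$ and $E[a]=\cS_{\beta,\zeta}(\cV_\kappa[a])$. For $\lambda\in(0,\infty)$, define $a_\lambda(t)>0$ by
\[
I(t,a_\lambda(t))=\lambda\log\tau(t).
\]
By \eqref{eq:Iscale}, $a_\lambda$ is increasing. By \eqref{eq:Isize}, for large $t$,
\begin{equation}\label{eq:alambda}
ct^{(1+\zeta)/3}\le a_\lambda(t)\le Ct^{1/3+2\zeta/5}.
\end{equation}
Let $a$ and $\lambda$ be as in Theorem~\ref{thm:general}. For large $t$ we have $a\ge a_{\lambda'}$ if $0<\lambda'<\lambda$, and $a\le a_{\lambda'}$ if $\lambda<\lambda'<\infty$. Changing $a$ on a bounded set of times changes $E[a]$ only within a strip, so it does not affect $\max\{1,\Dim[E[a]]\}$. All the formulas in the theorem are continuous in $\lambda\in[0,\infty]$. It therefore suffices to show that $\Dim[E[a]]\ge1$ for every $a$, and to prove the theorem for $a=a_\lambda$.

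\subsection{Proof of the lower bounds}\label{sec:lower}
Fix $\chi\in(0,1)$ and $d\in\{1,2\}$, and put $N=e^{\chi n}$. Let
\[
\cT_n:=\{3\}\ \text{ if }d=1,\qquad\cT_n:=\{t:\tau(t)\in\Z\cap[e^{n-1},e^n)\}\ \text{ if }d=2 .
\]
A \emph{block} is a set $\{t\}\times[jN,(j+1)N)$, with $t\in\cT_n$ and $j\in\Z$, that meets $\{|x|\le e^{n-1}\}$. Put
\[
\ell_n(t):=\frac{e^{-t/24-a(t)}}{4n^2}.
\]
Call a block \emph{good} if it contains a nonrandom finite set of \emph{test points} $(t,x_i)$ such that
\begin{equation}\label{eq:good}
\P\Big(\min_i\tilde u(t,t^\kappa x_i)>4\ell_n(t)\Big)\le e^{-3n}.
\end{equation}

\begin{lemma}\label{lem:blocks}
If at least $ce^{dn}/N$ blocks are good for all large $n$, then $\Dim[E[a]]\ge d-\chi$ almost surely.
\end{lemma}

\begin{proof}
In each good block, select the leftmost test point with $\tilde u(t,t^\kappa x_i)\le4\ell_n(t)$, if there is one. There are at most $e^{2n}$ blocks. So, outside an event of probability $e^{-n}$, every good block has a selected point.

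The selection is $\cF$-measurable, and $\tilde u=\E[\bar u\mid\cF]$. By Markov's inequality, given $\cF$, each selected point lies outside $\cV_\kappa[a]$ with probability at most $n^{-2}$. Hence the probability that more than half of them lie outside is at most $2n^{-2}$. By the Borel--Cantelli lemma, almost surely for all large $n$, at least half of the good blocks meet $\cV_\kappa[a]$.

The images of the blocks under $\cS_{\beta,\zeta}$ lie in $\mathbb V_n$. A square of side $r\in[1,e^n]$ meets at most $(2r)^{d-1}(r/N+2)\le6r^{d-\chi}$ of them. A larger square costs at least $e^{(d-\chi)n}$ by itself. Thus $H_{d-\chi}(E[a]\cap\mathbb V_n)\ge ce^{(d-\chi)n}$, and \eqref{eq:content} applies.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $\chi_0\in(0,1)$. Suppose that, for all large $n$, all $t\in\cT_n$ and all $x\in\cC_t$,
\[
t+|a(t)|\le n^C\qquad\text{and}\qquad\P\big(\tilde u(t,x)\le\ell_n(t)\big)\ge e^{-\chi_0n}.
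\]
Then $\Dim[E[a]]\ge d-\chi_0$ almost surely.
\end{lemma}

\begin{proof}
Let $\chi\in(\chi_0,1)$ and $L=e^{(\chi-\chi_0)n/2}$. Take $n$ large and $t\in\cT_n$. By Proposition~\ref{prop:contact} with $R=t^\kappa e^{n-1}$, the set $t^{-\kappa}\cC_t$ has measure at least $\eta e^{n-1}/3$ in $[-e^{n-1},e^{n-1}]$. There are at most $3e^{n-1}/N$ blocks at time $t$. Those in which $t^{-\kappa}\cC_t$ has measure less than $\eta N/18$ account for measure at most $\eta e^{n-1}/6$. So there are at least $\eta e^{n-1}/(6N)$ other blocks. We show that they are good.

In such a block, take as test points a maximal $5tL$-separated subset $x_1,\dots,x_M$ of $t^{-\kappa}\cC_t$. Then $\eta N/(180tL)\le M\le e^n$. Write $\tilde u_i=\tilde u(t,t^\kappa x_i)$ and $Y_i=Y(t,t^\kappa x_i)$. By Proposition~\ref{prop:proxy}, the $Y_i$ are independent and $\P(|\tilde u_i-Y_i|>\ell_n(t))\le e^{-n^2}$. Hence $\P(Y_i\le2\ell_n(t))\ge\frac12e^{-\chi_0n}$, and
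\begin{equation}\label{eq:indep}
\P\Big(\min_i\tilde u_i>3\ell_n(t)\Big)\le\exp\big(-\tfrac12Me^{-\chi_0n}\big)+Me^{-n^2}.
\end{equation}
Since $Me^{-\chi_0n}\ge\eta L/(180t)$, this implies \eqref{eq:good}. Apply Lemma~\ref{lem:blocks} and let $\chi\downarrow\chi_0$.
\end{proof}

First take $d=1$ and any depth function $a$. By Proposition~\ref{prop:low} and \eqref{eq:Isize},
\[
\P\big(\tilde u(3,x)\le\ell_n(3)\big)\ge e^{-C(\log n)^3},\qquad x\in\cC_3 .
\]
So Lemma~\ref{lem:crit} applies with every $\chi_0\in(0,1)$, and $\Dim[E[a]]\ge1$ almost surely.

Next take $d=2$ and $a=a_\lambda$. For $t\in\cT_n$ we have $I(t,a_\lambda(t))\le\lambda n$. By \eqref{eq:alambda}, $t+a_\lambda(t)\le n^C$ and $\log(4n^2)=o(a_\lambda(t))$. Proposition~\ref{prop:low} shows that Lemma~\ref{lem:crit} applies whenever $2(1-\eta)^{-2}\lambda<\chi_0<1$. For compactly supported data, it applies whenever $\lambda<\chi_0<1$. Since $\eta$ is arbitrary, almost surely
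\[
\Dim[E[a_\lambda]]\ge\max\{1,2-2\lambda\}
\]
for all admissible data, and $\Dim[E[a_\lambda]]\ge\max\{1,2-\lambda\}$ for compactly supported data.\qed

\subsection{Proof of the upper bounds}\label{sec:upper}
Fix $\epsilon\in(0,1)$. For large $n$, set
\[
t_-=(\beta(1-\epsilon)n)^{1/\zeta},\qquad t_+=(\beta n)^{1/\zeta},\qquad R=\lceil t_+^\kappa e^n\rceil,\qquad\Delta=e^{-(1+\epsilon)n}.
\]
Note that $R=e^{n+o(n)}$ and $R\Delta\to0$. A \emph{cell} is a rectangle $[T,T+\Delta]\times[k,k+1]$ with $T\in(t_-+\Delta\Z)\cap[t_-,t_+]$ and $k\in\Z\cap[-R,R]$. Call it \emph{low} if $\bar u\le e^{-T/24-a_\lambda(T)}$ at some point of it. For all these $T$ we have $I(T,a_\lambda(T))\ge(1-\epsilon)\lambda n$.

\smallskip
\noindent\emph{Step I: Reduction to counting.}
The part of $\mathbb V_n$ with first coordinate below $e^{(1-\epsilon)n}$ is covered by at most $3e^{\epsilon n}$ squares of side $e^{(1-\epsilon)n}$. Since $a_\lambda$ is increasing, the rest of $E[a_\lambda]\cap\mathbb V_n$ is covered by the images of the low cells under $(t,x)\mapsto(\tau(t),t^{-\kappa}x)$. Each image fits in a square of side $2$. Therefore
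\begin{equation}\label{eq:cover}
\nu_{n,\rho}(E[a_\lambda])\le3e^{-\epsilon(\rho-1)n}+2^\rho e^{-\rho n}\,\#\{\text{low cells}\}.
\end{equation}
There are $e^{(1+\epsilon+o(1))n}$ values of $T$. We will show that, uniformly in $T$,
\begin{equation}\label{eq:count}
\E\,\#\{\text{low cells at time }T\}\le e^{(1-j(1-\epsilon)\lambda+o(1))n},
\end{equation}
with $j=2$ for bounded positive data and $j=1$ for all admissible data. Then the right side of \eqref{eq:cover} is almost surely summable whenever $\rho>\max\{1,2+\epsilon-j(1-\epsilon)\lambda\}$. Letting $\epsilon\to0$ gives $\Dim[E[a_\lambda]]\le\max\{1,2-j\lambda\}$, as required.

For bounded positive data, $\bar u\ge cU$. So \eqref{eq:count} with $j=2$ follows from Proposition~\ref{prop:inf} and translation invariance. We now treat admissible data.

\smallskip
\noindent\emph{Step II: Locating the mass of $\mu_{t,x}$.}
Let $t\in[t_-,t_++1]$ and $|x|\le2R$. Since $u_0$ charges a fixed bounded interval, $\int e^{-(x-y)^2/2t}u_0(dy)\ge ce^{-9R^2/2t}$. For $|y|>10R$ we have $(x-y)^2\ge y^2/4+39R^2$ and, when $n$ is large, $y^2/8t\ge|y|^q$. Thus \eqref{eq:adm} gives
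\[
\mu_{t,x}(|y|>10R)\le Ce^{-15R^2/t}\le\tfrac12.
\]
Let $\mu'_{t,x}$ be $\mu_{t,x}$ conditioned on $[-10R,10R]$. Fix $T$, let $y_k$ be a median of $\mu'_{T,k}$, and set
\[
h=\lceil6T\rceil+1,\qquad\mathcal J_k=[y_{k-h}-1,\ y_{k+h}+1].
\]
Take $(t,x)$ in the cell $[T,T+\Delta]\times[k,k+1]$. The density $\phi$ of $\mu'_{t,x}$ with respect to $\mu'_{T,k-h}$ is a constant times a ratio of heat kernels. On $[-10R,10R]$ it satisfies
\[
(\log\phi)'(y)=\frac{x-k+h}T+(x-y)\Big(\frac1t-\frac1T\Big)\ge6-12R\Delta\ge5 .
\]
Since $\phi$ is increasing and $y_{k-h}$ is a median, $\phi(y_{k-h})\le2$. Hence $\mu'_{t,x}(y<y_{k-h}-1)\le2e^{-5}$. Comparing with $\mu'_{T,k+h}$ in the same way gives $\mu'_{t,x}(y>y_{k+h}+1)\le2e^{-5}$. So $\mu_{t,x}(\mathcal J_k)\ge\frac14$ throughout the cell, and \eqref{eq:mix} yields
\begin{equation}\label{eq:quarter}
\bar u(t,x)\ge\tfrac14\inf_{y\in\mathcal J_k}G(0,y;t,x).
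\end{equation}

\smallskip
\noindent\emph{Step III: Counting.}
Cover $\mathcal J_k$ by at most $|\mathcal J_k|+2$ intervals $[i,i+1]$ with $i\in\Z$. Translate space by $-i$ and shear by $-v$, where $v=(k-i)/T$. This sends $y\in[i,i+1]$ to $y-i\in[0,1]$. It sends a point $(t,x)$ of the cell to $(t,x-k-v(t-T))$, whose second coordinate lies in $[-2,2]$ because $|v|\Delta\le1$. By \eqref{eq:quarter} and Propositions~\ref{prop:green}(iii) and~\ref{prop:inf},
\begin{equation}\label{eq:cellprob}
\P(\text{the cell is low})\le(|\mathcal J_k|+2)\,e^{-((1-\epsilon)\lambda-o(1))n}.
\end{equation}
The lengths telescope:
\[
\sum_{|k|\le R}(|\mathcal J_k|+2)=\sum_{|k|\le R}(y_{k+h}-y_{k-h}+4)\le40hR+12R=e^{n+o(n)}.
\]
This proves \eqref{eq:count} with $j=1$. Together with Section~\ref{sec:lower}, we have proved the two inequalities of Theorem~\ref{thm:general} and parts (a) and (b).\qed

\subsection{Proof of part (c)}
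Let $A=3+1/\zeta$ and $P=\{j^{1/D}:j=1,2,\dots\}$, and take
\[
u_0(dy)=dy+\sum_{z\in P}e^{(\log z)^A}\delta_z(dy).
\]
This measure is admissible, and $p_t*u_0\ge1$. Keep the notation of Section~\ref{sec:upper}. Let $|x|\le2R$ and $t\in[t_-,t_++1]$. For large $n$, every atom $z$ with $|z-x|>e^{\epsilon n}$ satisfies $(\log z)^A\le|z-x|^{1/2}$. The atoms are $1$-separated, so
\begin{equation}\label{eq:far}
\int_{|y-x|>e^{\epsilon n}}p_t(x-y)\,u_0(dy)\le\tfrac12 .
\end{equation}

\smallskip
\noindent\emph{Upper bound.}
By \eqref{eq:far}, the bounds \eqref{eq:quarter} and \eqref{eq:cellprob} hold with $\mathcal J_k=[k-e^{\epsilon n},k+1+e^{\epsilon n}]$. We use them for the at most $e^{(D+\epsilon+o(1))n}$ values of $k$ for which $\mathcal J_k$ meets $P$. For the other $k$, \eqref{eq:far} gives $p_t*u_0\le2$ on the cell, so $\bar u\ge U/2$ there. The expected number of low cells at time $T$ is therefore at most
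\[
e^{(D+2\epsilon-(1-\epsilon)\lambda+o(1))n}+e^{(1-2(1-\epsilon)\lambda+o(1))n}.
\]
As in Step I, this gives $\Dim[E[a_\lambda]]\le\max\{1,2-2\lambda,1+D-\lambda\}$.

\smallskip
\noindent\emph{Lower bound.}
By Section~\ref{sec:lower}, it remains to prove the bound $1+D-\lambda$ when $\lambda<D$. Choose $\chi_0>\lambda$ and $\chi$ with $1-D+\chi_0<\chi<1$. Take $d=2$, $\epsilon<1-D$ and $L=e^{\epsilon n}$. We show that every block contained in $\{e^{n-2}\le x\le e^{n-1}\}$ is good.

As test points, take all $x_1,\dots,x_M$ in the block with $z_i:=t^\kappa x_i\in P$. The gaps of $P$ near these points are $e^{(1-D+o(1))n}$. So $M=e^{(\chi-1+D+o(1))n}$, and $Me^{-\chi_0n}$ grows exponentially.

Let $V_i$ be the value that $\tilde u(t,z_i)$ would take for the initial datum $\delta_{z_i}$. For that datum $m_t(z_i)=z_i$, so the tubes of the $V_i$ are vertical and disjoint. By translation invariance and the second part of Proposition~\ref{prop:low}, $\P(V_i\le\ell_n(t))\ge e^{-\chi_0n}$. The error bound of Proposition~\ref{prop:proxy} also applies to each $V_i$. Hence \eqref{eq:indep} holds with $V_i$ in place of $\tilde u_i$.

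Finally, by \eqref{eq:mix} and \eqref{eq:far},
\[
\E\big(\tilde u(t,z_i)-V_i\big)^+\le\mu_{t,z_i}(\R\setminus\{z_i\})\le2\sqrt{2\pi t}\,e^{-(n-2)^A}.
\]
By \eqref{eq:alambda}, $\ell_n(t)\ge e^{-n^{A-1}}$. So $\P(\tilde u(t,z_i)>V_i+\ell_n(t))\le e^{-n^2}$, and \eqref{eq:good} follows. Lemma~\ref{lem:blocks} gives $\Dim[E[a_\lambda]]\ge2-\chi$. Now let $\chi\downarrow1-D+\lambda$.\qed

\section{Tail Estimates}\label{sec:tail}

The main result of this section bounds from below the probability that the whole narrow wedge profile is low. It is a sharp form of \cite[Theorem~4.4]{GY}.

\begin{theorem}\label{thm:parabola}
Fix $\eta\in(0,\frac12]$. In the deep limit,
\[
\P\Big(G(0,0;t,z)\le e^{-\frac t{24}-a+(1-\eta)\frac{z^2}{2t}}\ \text{ for all }z\in\R\Big)\ge\exp\big(-(2+o(1))(1-\eta)^{-2}I(t,a)\big).
\]
\end{theorem}

We first deduce Theorem~\ref{thm:tail}. We then prove Theorem~\ref{thm:parabola}, and finally Propositions~\ref{prop:low} and~\ref{prop:inf}.

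\subsection{Proof of Theorem~\ref{thm:tail}}
Since $cU\le u\le CU$, it suffices to treat $U(t,0)$. By Proposition~\ref{prop:green}, the variables
\[
U_1=\int Z(0,0;t,z)\,dz,\qquad U_2=\int Z(t,z;2t,0)\,dz
\]
are independent copies of $U(t,0)$. On the event in Theorem~\ref{thm:parabola}, $U_1\le\eta^{-1/2}e^{-t/24-a}$. As $\eta$ is arbitrary, this gives the lower bound on the probability.

For the upper bound we recall the argument of \cite[Proposition~2.2]{Pu}. We have
\[
U_1U_2\ge\int_0^1\Big(\int Z(0,0;t,z)Z(t,z-x;2t,0)\,dz\Big)dx .
\]
By translation invariance, the inner integral has the law of $Z(0,0;2t,x)$, which is that of $p_{2t}(x)G_{2t}$. So \eqref{eq:avg} gives
\[
\P(U_1\le r)^2\le2\,\P\big(G_{2t}\le2r^2/p_{2t}(1)\big).
\]
Take $r=e^{-t/24-a}$. By Proposition~\ref{prop:nw} and \eqref{eq:Isize}, the right side is $e^{-(4+o(1))I(t,a)}$.\qed

\subsection{Proof of Theorem~\ref{thm:parabola}}
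The following lemma turns information about an average into information about its two terms.

\begin{lemma}\label{lem:contract}
Let $\xi,\xi'$ be independent with the same log-concave law on $\R^d$. For $\theta\in(0,1)$, define
\[
\Theta(f,f'):=\Big((1-\theta)\frac{f+f'}2+\theta f,\ \ (1-\theta)\frac{f+f'}2+\theta f'\Big).
\]
Then $\P((\xi,\xi')\in\Theta K)\ge\theta^d\,\P((\xi,\xi')\in K)$ for every Borel set $K\subset\R^{2d}$.
\end{lemma}

\begin{proof}
The law has a log-concave density $\varphi$ on an affine subspace $H$ of dimension $d'\le d$. The map $\Theta$ fixes $f+f'$ and multiplies $f-f'$ by $\theta$. So it is a bijection of $H\times H$ with Jacobian $\theta^{d'}\ge\theta^d$. If $(g,g')=\Theta(f,f')$, then
\[
g=\tfrac{1+\theta}2f+\tfrac{1-\theta}2f',\qquad g'=\tfrac{1-\theta}2f+\tfrac{1+\theta}2f' .
\]
Log-concavity gives $\varphi(g)\varphi(g')\ge\varphi(f)\varphi(f')$. The lemma follows by a change of variables.
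\end{proof}

Write $s=a/t^{1/3}$ and $X=X_t$. The event in Theorem~\ref{thm:parabola} is
\begin{equation}\label{eq:target}
\big\{X(y)\le(1-\eta)y^2/2-s\ \text{ for all }y\in\R\big\}.
\end{equation}
Below, $s$ is large and all estimates are uniform in $t\ge1$. Set
\[
h=s^{-6/5},\qquad\sigma=s^{19/20},\qquad\Lambda=h\Z\cap[-1/h,1/h],\qquad b=\frac{s+2\sigma}{1-\eta},\qquad I_b=I(t,bt^{1/3}).
\]
Then $|\Lambda|\le3s^{12/5}$ and $s\le b\le3s$. By \eqref{eq:Isize}, $cs^{5/2}\le I_b\le5s^3$.

\smallskip
\noindent\emph{Step I: Regularity.}
Call $X$ \emph{regular} if
\begin{align}
|X(y')-X(y)|&\le\sigma&&\text{whenever }y\in\Lambda\text{ and }|y'-y|\le h,\label{eq:R1}\\
X(y)&\le s^{11/5}+y^2/8&&\text{for all }y\in\R.\label{eq:R2}
\end{align}
By stationarity and Proposition~\ref{prop:X}(ii), \eqref{eq:R1} fails with probability at most $C|\Lambda|e^{-cs^{31/10}}$. Apply parts (i) and (ii) of that proposition on each unit interval. This shows that \eqref{eq:R2} fails with probability at most
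\[
C\sum_{j\ge0}\exp\big(-c(s^{11/5}+j^2/8)^{3/2}\big)\le Ce^{-cs^{33/10}}.
\]
Hence
\begin{equation}\label{eq:irreg}
\P(X\text{ is not regular})\le e^{-cs^{31/10}},
\end{equation}
which is negligible compared with $e^{-CI_b}$ for any fixed $C$.

\smallskip
\noindent\emph{Step II: The average of two profiles is low.}
Define $X'$ like $X$, but from $G(t,t^{2/3}y;2t,0)$. By time reflection, $X'$ is an independent copy of $X$. Proposition~\ref{prop:green}(i) gives
\begin{equation}\label{eq:glue}
G_{2t}=\pi^{-1/2}t^{1/6}e^{-t/12}\int\exp\big\{t^{1/3}(X(y)+X'(y)-y^2)\big\}\,dy .
\end{equation}
Consider the event that $X$ and $X'$ are regular and $G_{2t}\le\exp(-\frac t{12}-2(b+2\sigma)t^{1/3})$. By Proposition~\ref{prop:nw}, \eqref{eq:Isize} and \eqref{eq:irreg}, it has probability $e^{-(4+o(1))I_b}$.

On this event, fix $y\in\Lambda$ and restrict the integral in \eqref{eq:glue} to $y'\in[y,y+h]$, where $y'^2\le y^2+3$. Using \eqref{eq:R1} and $t\ge1$, we obtain
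\[
X(y)+X'(y)-y^2\le-2(b+2\sigma)+2\sigma+3+\log(\sqrt\pi/h)\le-2b-\sigma .
\]
Let $K$ be the set of $(f,f')\in\R^\Lambda\times\R^\Lambda$ such that, for every $y\in\Lambda$,
\[
\frac{f(y)+f'(y)}2\le\frac{y^2}2-b-\frac\sigma2,\qquad\max\{f(y),f'(y)\}\le\frac{y^2}2+s^{11/5}.
\]
By the previous display and \eqref{eq:R2}, $\P((X|_\Lambda,X'|_\Lambda)\in K)\ge e^{-(4+o(1))I_b}$.

\smallskip
\noindent\emph{Step III: Each profile is low.}
Let $A=\{f\in\R^\Lambda:f(y)\le y^2/2-b\text{ for all }y\in\Lambda\}$, and take $\theta=s^{-2}$. For large $s$,
\[
-(1-\theta)(b+\sigma/2)+\theta s^{11/5}\le-b,
\]
so $\Theta K\subset A\times A$. By Proposition~\ref{prop:X}(iii) and Lemma~\ref{lem:contract},
\[
\P(X|_\Lambda\in A)^2\ge s^{-2|\Lambda|}e^{-(4+o(1))I_b}.
\]
Now $|\Lambda|\log s\le3s^{12/5}\log s=o(I_b)$. Therefore $\P(X|_\Lambda\in A)\ge e^{-(2+o(1))I_b}$.

\smallskip
\noindent\emph{Step IV: Flattening the parabola.}
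Let $B=\{f\in\R^\Lambda:\max f\le\sigma\}$. By Proposition~\ref{prop:X}(i) and a union bound, $\P(X|_\Lambda\in B)\ge\frac12$. Every $f\in(1-\eta)A+\eta B$ satisfies $f(y)\le(1-\eta)y^2/2-s-\sigma$ on $\Lambda$. So \eqref{eq:borell} gives
\[
\P\big(X(y)\le(1-\eta)y^2/2-s-\sigma\ \text{ for all }y\in\Lambda\big)\ge\tfrac12e^{-(2+o(1))(1-\eta)I_b}.
\]
Suppose that this event occurs and that $X$ is regular. If $|y'|\le1/h$, choose $y\in\Lambda$ with $|y|\le|y'|$ and $|y-y'|\le h$. Then \eqref{eq:R1} gives $X(y')\le(1-\eta)y'^2/2-s$. If $|y'|>1/h=s^{6/5}$, then \eqref{eq:R2} gives $X(y')\le y'^2/4-s$. Thus \eqref{eq:target} occurs. The theorem now follows from \eqref{eq:irreg}, because $(1-\eta)I_b\le(1+o(1))(1-\eta)^{-2}I(t,a)$ by \eqref{eq:Iscale}.\qed

\subsection{Proof of Proposition~\ref{prop:low}}
Let $x\in\cC_t$ and $m=m_t(x)$. Let $\mathcal N$ be a standard Gaussian variable. Take $\theta=\mathcal N\sqrt{(1-\eta)/(t-1)}$ in \eqref{eq:subg} and average over $\mathcal N$. This gives
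\[
\int\exp\Big(\frac{(1-\eta)(z-m)^2}{2(t-1)}\Big)\tilde\mu_{t,x}(dz)\le\E\,e^{(1-\eta^2)\mathcal N^2/2}=\frac1\eta .
\]
By Proposition~\ref{prop:green}(iii), the process $z\mapsto G(1,m+z;t,x)$ has the law of $z\mapsto G(0,0;t-1,z)$. The first claim follows from Theorem~\ref{thm:parabola}, applied at time $t-1$ and depth $a+\frac1{24}+\log\frac1\eta$.

Now let $u_0$ be supported in $[-K,K]$. By \eqref{eq:mutilde}, $\tilde\mu_{t,x}$ is a mixture of Gaussian laws with variance $1-1/t$ and means within $K$ of $x/t$. Let $\mu^*$ be the law at time $1$ of the Brownian bridge from $(-1,-x/t)$ to $(t,x)$. It is Gaussian with mean $x/t$ and variance $2(t-1)/(t+1)$. For $t\ge3$, the ratio of this variance to $1-1/t$ lies in $[\frac32,2]$. Hence $\tilde\mu_{t,x}\le C_K\mu^*$, where $C_K$ depends only on $K$. Set
\[
\Gamma':=\int G(1,z;t,x)\,\mu^*(dz),\qquad\Gamma:=G(-1,-\tfrac xt;t,x)=\int G(-1,-\tfrac xt;1,z)\,G(1,z;t,x)\,\mu^*(dz).
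\]
Then $\tilde u(t,x)\le C_K\Gamma'$, and $\Gamma$ has the law of $G_{t+1}$. Given $\cF$, the ratio $\Gamma/\Gamma'$ is an average of variables with the law of $G_2$. So, for $\epsilon\in(0,1)$, \eqref{eq:avg} gives
\[
\P\big(\tilde u(t,x)\le e^{-\frac t{24}-a}\big)\ge\P\big(G_{t+1}\le C_K^{-1}e^{-\frac t{24}-(1+\epsilon)a}\big)-2\,\P\big(G_2\le2e^{-\epsilon a}\big).
\]
By Proposition~\ref{prop:nw} and \eqref{eq:Iscale}, the first term is at least $e^{-((1+\epsilon)^3+o(1))I(t,a)}$. The second is negligible as $t\to\infty$, because $I(2,\epsilon a)\ge\epsilon^3\sqrt{t/2}\,I(t,a)$. Since $\epsilon$ is arbitrary, the second claim follows.\qed

\subsection{Proof of Proposition~\ref{prop:inf}}
We first show that, for each large $m$ and all small $\delta>0$,
\begin{equation}\label{eq:short}
\P\Big(\inf\big\{G(0,y;t,x):|x|,|y|\le\sqrt\delta,\ \delta\le t\le2\delta\big\}<\tfrac12\Big)\le C_m\delta^{m/4}.
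\end{equation}
By Brownian scaling in Proposition~\ref{prop:green}(ii), the field $G(0,\sqrt\delta y;\delta t,\sqrt\delta x)-1$ has the law of
\[
\sum_{k\ge1}\delta^{k/4}J_k(0,y;t,x).
\]
On the $k$th chaos, hypercontractivity gives $\|\cdot\|_m\le m^{k/2}\|\cdot\|_2$. Suppose that $\sqrt m\,\delta^{1/4}\le\frac12$. Then the $L^m$ norms of this series and of its increments are at most $2\sqrt m\,\delta^{1/4}$ times the $L^2$ norms of $G$ and of its increments. By Proposition~\ref{prop:green}(iv) and Kolmogorov's continuity theorem, the supremum of its absolute value over $|x|,|y|\le1$ and $1\le t\le2$ has $L^m$ norm at most $C_m\delta^{1/4}$. Markov's inequality gives \eqref{eq:short}.

Write $I=I(T,a)$, which tends to infinity. Fix $\epsilon\in(0,1)$ and a large $m\ge8/\epsilon$, and put $\delta=e^{-\epsilon I}$. Cover the range of $(y,t,x)$ by at most $C\delta^{-2}$ boxes
\[
\big\{|y-y_0|\le\sqrt\delta,\quad\delta\le t-t_0\le2\delta,\quad|x-x_0|\le\sqrt\delta\big\},
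\]
with $|x_0|,|y_0|\le2$ and $|t_0-T|\le1$. In one such box, apply Proposition~\ref{prop:green}(i) at the times $\delta$ and $t_0$:
\[
G(0,y;t,x)=\iint\frac{p_\delta(z-y)\,p_{t_0-\delta}(w-z)\,p_{t-t_0}(x-w)}{p_t(x-y)}\,G(0,y;\delta,z)\,G(\delta,z;t_0,w)\,G(t_0,w;t,x)\,dz\,dw .
\]
Restrict the integral to the square $Q=\{|z-y_0|\le\sqrt\delta,\ |w-x_0|\le\sqrt\delta\}$. There the ratio of heat kernels is at least $c/\delta$. By \eqref{eq:short}, outside an event of probability $C_me^{-2I}$, the first and last factors $G$ are at least $\frac12$ throughout the box and the square. In that case, everywhere in the box,
\[
G(0,y;t,x)\ge\frac c{4\delta}\iint_QG(\delta,z;t_0,w)\,dz\,dw,\qquad U(t,x)\ge\frac c{2\sqrt\delta}\int_{|w-x_0|\le\sqrt\delta}U(t_0,w)\,dw .
\]
The second bound follows in the same way from $U(t,x)=\int U(t_0,w)Z(t_0,w;t,x)\,dw$.

The right sides are constant multiples of averages of copies of $G_{t_0-\delta}$ and of $U(t_0,0)$. Apply \eqref{eq:avg}, with Proposition~\ref{prop:nw} for the first and Theorem~\ref{thm:tail} for the second. Summing over the boxes, the two probabilities in the proposition are at most
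\[
Ce^{2\epsilon I}\big(C_me^{-2I}+e^{-(j-o(1))I}\big),
\]
with $j=1$ and $j=2$ respectively. Since $\epsilon$ is arbitrary, the proof is complete.\qed

\end{document}
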